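\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\br}{{\bf r}}
\newcommand{\bn}{{\bf n}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Compactness of Alexandrov-Nirenberg surfaces]{A Short Proof of the Compactness of Alexandrov-Nirenberg Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness theorem of Han, Hong and Huang for Alexandrov-Nirenberg surfaces, and gain one derivative. The proof uses only the maximum principle and interior estimates for uniformly elliptic linear equations. We also show that an interior lower bound on the Gauss curvature, left implicit in the original statement, cannot be omitted.
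\end{abstract}
\maketitle

\section{Introduction}

Much of the isometric embedding problem is a question of compactness: do bounds on the metrics of a family of surfaces in $\R^3$ give bounds on the surfaces? For closed surfaces with Gauss curvature $K>0$ they do, by the work of Nirenberg \cite{N1} and Pogorelov \cite{P} on the Weyl problem. When $K\ge0$, Guan and Li \cite{GL} and Hong and Zuily \cite{HZ} showed that the bound on second derivatives survives. Higher estimates can fail. Iaia \cite{I} found an analytic metric on $\mathbb S^2$ with $K\ge0$ and no $C^3$ isometric embedding, and Jiang and Shi \cite{JS} recently found a smooth one with no $C^2$ isometric embedding.

Alexandrov \cite{AL} and Nirenberg \cite{N2} studied the rigidity of closed surfaces with $\int K^+dg=4\pi$ on which $K$ changes sign cleanly. The positively curved part $\Sigma$ of such a surface satisfies
\begin{equation}\label{AN1}
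K>0\ \text{ in }\Sigma,\qquad K=0\text{ and }\nabla K\ne0\ \text{ on }\partial\Sigma,\qquad \int_\Sigma K\,dg=4\pi,
\end{equation}
and it is classical (see \cite{N2}, \cite{HQH}) that
\begin{equation}\label{AN2}
\text{the tangent plane is constant along each component of }\partial\Sigma.
\end{equation}

\begin{dfn}
An \emph{Alexandrov-Nirenberg surface} is a compact connected oriented surface in $\R^3$, with nonempty boundary, that satisfies \eqref{AN1} and \eqref{AN2}.
\end{dfn}

This is the class considered by Han, Hong and Huang \cite{HHH}, who take \eqref{AN1} as the definition and quote \eqref{AN2} as part of their Theorem A. Our estimates make no further use of the integral condition.

As in \cite{HHH}, we fix a bounded smooth domain $D\subset\R^2$ with $J\ge1$ boundary components and describe a surface by its position vector $\br:\bar D\to\R^3$. We translate it to pass through the origin. For an integer $k\ge2$, $\alpha\in(0,1)$ and $\Lambda>0$, let $\cS=\cS_{J,k,\alpha,\Lambda}$ be the set of Alexandrov-Nirenberg surfaces of class $C^{k+3,\alpha}$ with
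\[
|g|_{C^{k+2,\alpha}(\bar D)}+\max_{\partial D}\frac1{|\nabla K|}+\max_{\partial D}\frac1{|k_g|}\le\Lambda.
\]
Here $g$ is the induced metric and $k_g$ is the geodesic curvature of the boundary. As usual, the norm of a metric includes that of its inverse.

\begin{theorem}\label{main}
$\operatorname{(1)}$ There are $\gamma\in(0,1)$, $C>0$ and a neighborhood $D_0$ of $\partial D$ in $\bar D$, depending only on $D,k,\alpha,\Lambda$, such that
\[
|\br|_{C^2(\bar D)}+|\br|_{C^{k+1,\gamma}(\bar D_0)}\le C\quad\text{for all }\br\in\cS.
\]

$\operatorname{(2)}$ Every sequence in $\cS$ has a subsequence whose curvatures converge uniformly to a function $K_\infty$, and whose position vectors converge in $C^1(\bar D)$ and in $C^{k+1}$ on compact subsets of $\partial D\cup\{K_\infty>0\}$.

$\operatorname{(3)}$ Every subset of $\cS$ whose curvatures have a common positive lower bound on each compact subset of $D$ is relatively compact in $C^{k+1}(\bar D)$, and hence in $C^k(\bar D)$.
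\end{theorem}

Part (3) is the compactness theorem \cite[Theorem 1.2]{HHH}, with one more derivative. The interior lower bound on $K$ does not appear in the statement there, but it is used in the proof, through the constants of \cite[Theorem 2.7]{HHH}. Without it the statement is false. In Section \ref{sec-App} we show this by an elementary example for $k\ge3$, and deduce it from \cite{JS} for all $k\ge2$. Parts (1) and (2) need no such bound.

The difficulty lies at the boundary, where the Gauss-Codazzi system degenerates along a characteristic curve. The proof in \cite{HHH}, the only one we know of, combines three maximum principle estimates, a De Giorgi iteration in weighted Sobolev spaces, two blowup arguments, an analyticity theorem, and the $L^p$ and H\"older theory of \cite{HH} for degenerate equations. We need no regularity theory for degenerate equations and no blowup.

Let $t$ be the distance to the boundary, and let $L,M,N$ be the tangential, mixed and normal components of the second fundamental form. As observed in \cite{HHH}, $u=1/N$ solves an equation modeled on $tu_{tt}+3u_t+u_{ss}=f$. After bounding the second fundamental form, we proceed as follows.

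Step 1. Prove $L\le Ct$ by the maximum principle. The Gauss equation then gives $N\ge c$ and $M^2\le Ct$.

Step 2. Prove that $N$ and $M/\sqrt t$ are H\"older continuous, using the interior Harnack inequality and a quadratic barrier.

Step 3. Put $t=|z|^2/4$ with $z\in\R^6$. The model operator becomes the Laplacian of $\R^7$, the boundary becomes an interior line, and the classical Schauder estimate applies. Each differentiation in $t$ raises the dimension by two.

The boundary Lipschitz estimates, which are the crux of \cite{HHH}, are by-products of Step 3.

These devices have precedents. The bound on the second fundamental form is a variant of those in \cite{GL}, \cite{HZ} and \cite{HHH}. Step 1 is in the spirit of Pogorelov's estimates and of their use near a flat side by Daskalopoulos and Lee \cite{DL2}. Step 2 imitates Caffarelli's proof of Krylov's boundary estimate \cite[Theorem 9.31]{GT}, together with the observation of Keldysh \cite{Ke} that such operators need no boundary condition. A general H\"older estimate of this kind is in \cite{DL1}. The substitution in Step 3 comes from axially symmetric potential theory \cite{W}, and \cite{HHH} also raises the dimension to prove a Sobolev inequality. General Schauder theories for these operators are developed in \cite{DH}, \cite{HH} and \cite{FP}.

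Section \ref{sec-GC} derives two identities from the Gauss-Codazzi equations, and Section \ref{sec-Int} contains the interior estimates. Steps 1, 2 and 3 occupy Sections \ref{sec-Inf}, \ref{sec-Hol} and \ref{sec-High}, and the last of these ends with the proof of Theorem \ref{main}.

\section{Gauss-Codazzi Equations in Geodesic Coordinates}\label{sec-GC}

Throughout, $\br\in\cS$. A constant is \emph{controlled} if it depends only on $D,k,\alpha,\Lambda$, and $C,c$ denote controlled positive constants. We choose the unit normal $\bn$ so that the second fundamental form $h$ is positive definite in $D$.

We use geodesic coordinates based on a boundary component or on a geodesic. Thus $s$ is arclength on the base curve, $t$ is the signed distance to it, and
\[
g=B^2ds^2+dt^2,\qquad B(s,0)=1,\qquad B_{tt}=-KB.
\]
The Christoffel symbols of $g$ are $C^{k+1,\alpha}$, so the change of coordinates has controlled $C^{k+1,\alpha}$ norm. Hence $B$, $K$ and $B_t=B_t(s,0)-\int_0^tKB\,dt$ have controlled $C^{k,\alpha}$ norms. Set
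\[
X=B^{-1}\partial_s,\qquad T=\partial_t,\qquad \kappa=B_t/B,
\]
so that $XT-TX=\kappa X$ and $\kappa_t=-K-\kappa^2$. The functions
\[
L=h(X,X),\qquad M=h(X,T),\qquad N=h(T,T)
\]
are of class $C^{k,\alpha}$, which justifies all the differentiations below. They satisfy the Codazzi and Gauss equations
\begin{gather}
XM=TL-\kappa(N-L),\qquad TM=XN-2\kappa M,\label{cod}\\
LN-M^2=K.\label{gauss}
\end{gather}
Differentiating \eqref{gauss} in $t$ and using \eqref{cod}, we get
\begin{equation}\label{P}
N\,TL+L\,TN-2M\,XN=P,\qquad\text{where }P=K_t-4\kappa M^2.
\end{equation}
Substituting \eqref{cod} in $XTM-TXM=\kappa XM$, we get
\begin{equation}\label{R}
X^2N-T^2L=R,\qquad\text{where }R=3\kappa\,XM+2M\,X\kappa-T\big(\kappa(N-L)\big).
\end{equation}
The following operator is elliptic in $D$:
\[
\cA=NX^2-2M\,XT+LT^2.
\]

\begin{lemma}
The function $L$ satisfies
\begin{equation}\label{eqL}
\begin{split}
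\cA L={}&X^2K+2(XM)^2-2\,XL\,XN+\kappa_tL(N-L)-2MN\,X\kappa\\
&+\kappa\big(P-(L+N)TL-3L\,XM+2M\,XL\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Apply $X^2$ to \eqref{gauss}. Replace $X^2M$ using \eqref{cod}, and $X^2N$ using \eqref{R}. This gives
\[
\cA L=X^2K+2(XM)^2-2\,XL\,XN-LR-2M\,X\big(\kappa(N-L)\big).
\]
In the last two terms, derivatives of $N$ occur only in the combination $\kappa(L\,TN-2M\,XN)$. By \eqref{P}, this equals $\kappa(P-N\,TL)$.
\end{proof}

The next equation is that of \cite[Lemma 3.1]{HHH}, written in our frame.

\begin{lemma}
Where $N>0$, the function $u=1/N$ satisfies
\begin{equation}\label{equ}
\cL u:=a_{11}u_{ss}+2a_{12}u_{st}+Lu_{tt}+b_1u_s+b_2u_t=f,
\end{equation}
with
\[
a_{11}=\frac N{B^2},\quad a_{12}=-\frac MB,\quad b_1=\frac{6\kappa M}B-\frac{NB_s}{B^3},\quad b_2=\frac{2P}N+\kappa(N+4L).
\]
Here $f=-u^2F$, and $F$ is a polynomial in $L,M,N$ whose coefficients have controlled $C^{k-2,\alpha}$ norms.
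\end{lemma}

\begin{proof}
Apply $T^2$ to \eqref{gauss}. Replace $T^2L$ by $X^2N-R$, and $T^2M$ by $XTN-\kappa XN-2T(\kappa M)$. This gives
\[
\cA N=K_{tt}+2(TM)^2-2\,TL\,TN+NR-4M\,T(\kappa M)-2\kappa M\,XN.
\]
Put $Q=N(XN)^2-2M\,XN\,TN+L(TN)^2$. We eliminate the derivatives of $L$ and $M$ by \eqref{cod} and \eqref{P}:
\begin{align*}
2(TM)^2-2\,TL\,TN&=2uQ-2uP\,TN-8\kappa M\,XN+8\kappa^2M^2,\\
NR&=-\kappa(N+4L)TN+8\kappa M\,XN+4\kappa P\\
&\qquad+2MN\,X\kappa-(3\kappa^2+\kappa_t)N(N-L),\\
-4M\,T(\kappa M)&=-4\kappa M\,XN+(8\kappa^2-4\kappa_t)M^2.
\end{align*}
Therefore $\cA N-2uQ+b_2TN+6\kappa M\,XN=F$, where
\[
F=K_{tt}+4\kappa K_t-4\kappa_tM^2+2MN\,X\kappa-(3\kappa^2+\kappa_t)N(N-L).
\]
Since $\cA u=-u^2(\cA N-2uQ)$, multiplication by $-u^2$ gives \eqref{equ}.
\end{proof}

By \eqref{cod}--\eqref{P}, we also have
\begin{equation}\label{DM}
\begin{gathered}
XM=u(P-L\,TN+2M\,XN)-\kappa(N-L),\\
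TM=XN-2\kappa M,\qquad L=u(K+M^2).
\end{gathered}
\end{equation}
These formulas will transfer estimates from $N$ to $M$ and $L$.

Now let the base curve be a boundary component, with $t\ge0$ on the surface. By \eqref{AN2}, $L=M=0$ on $t=0$. There \eqref{cod} and \eqref{P} reduce to $L_t=\kappa N$ and $NL_t=K_t$. Hence
\begin{equation}\label{bdry}
L=M=0,\qquad \kappa N^2=K_t,\qquad b_2=3L_t\qquad\text{on }t=0.
\end{equation}
On $t=0$ we have $K_t=|\nabla K|\ge1/\Lambda$. So $\kappa$ is positive there, and $\kappa=|k_g|\ge1/\Lambda$.

\section{Interior Estimates}\label{sec-Int}

We will use three standard results. Let $\mathcal P=a_{ij}\partial_{ij}+b_i\partial_i$ be uniformly elliptic with bounded coefficients in a bounded domain $U\subset\R^d$. Let $U'\Subset U$, and let $w\in C^2(\bar U)$. The constants below depend only on $U$, $U'$, the ellipticity constants and the stated bounds on the coefficients.

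\smallskip
(H) If $w\ge0$, then $\sup_{U'}w\le C(\inf_{U'}w+\sup_U|\mathcal Pw|)$. This is the Harnack inequality \cite[Theorems 9.20 and 9.22]{GT}.

\smallskip
(G) If $d=2$, then $\sup_{U'}|Dw|\le C(\sup_U|w|+\sup_U|\mathcal Pw|)$. This follows from Nirenberg's $C^{1,\alpha}$ estimate \cite[Theorem 12.4]{GT}, the first order terms being absorbed by interpolation \cite[Lemma 6.32]{GT}.

\smallskip
(S) If the coefficients are bounded in $C^\beta$, $0<\beta<1$, and $w\in C^{2,\beta}(\bar U)$, then $|w|_{C^{2,\beta}(U')}\le C(\sup_U|w|+|\mathcal Pw|_{C^\beta(U)})$, with $C$ depending also on $\beta$. This is the Schauder estimate \cite[Corollary 6.3]{GT}.

\begin{lemma}\label{weyl}
We have $|h|\le C$ on $\bar D$.
\end{lemma}

\begin{proof}
Let $\phi=\frac12|\br|^2$. The diameter is controlled, so $|\br|$, $\phi$ and $|\nabla\phi|$ are at most $C$. Let $e^\phi h(\xi,\xi)$ attain its maximum over all unit tangent vectors at a vector $\xi$ based at $p$. It suffices to bound $h(\xi,\xi)$. If $p\in\partial D$, then \eqref{bdry} does this.

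If $p\in D$, take coordinates based on the geodesic through $p$ in the direction $\xi$. Then $\log L+\phi$ has a local maximum at $p$. At that point
\[
\kappa=M=0,\qquad L\ge N>0,\qquad XM=TL,\qquad L\,XN=XK-N\,XL.
\]
Since $\kappa_tL(N-L)=KL(L-N)\ge0$ at $p$, \eqref{eqL} gives
\[
\cA L\ge X^2K-\frac{2\,XK\,XL}L+2(TL)^2+\frac{2N(XL)^2}L.
\]
Using $XL/L=-X\phi$ at $p$, we obtain
\[
\cA\log L=\frac{\cA L}L-\frac{N(XL)^2+L(TL)^2}{L^2}\ge\frac{X^2K+2\,XK\,X\phi}L\ge-\frac CL.
\]
Also $\nabla^2\phi=g+(\br\cdot\bn)h$, so $\cA\phi=L+N+2K\,\br\cdot\bn\ge L-C$ at $p$. Thus $0\ge L-C-C/L$, and $L(p)\le C$.
\end{proof}

\begin{lemma}\label{interior}
Suppose that $K(p)\ge\varepsilon$ and $\operatorname{dist}(p,\partial D)\ge\varepsilon$. Then $h$ is bounded in $C^{k,\alpha}$ on a ball about $p$. The radius and the bound depend only on $\varepsilon,D,k,\alpha,\Lambda$.
\end{lemma}

\begin{proof}
Take coordinates based on a geodesic through $p$, and shrink the ball at each step. By Lemma \ref{weyl} and \eqref{gauss}, $h$ is uniformly positive definite near $p$. So \eqref{equ} is uniformly elliptic, with bounded coefficients and right-hand side. Now (G) bounds $Du$, and \eqref{DM} bounds $DM$ and $DL$. Then (S) bounds $u$ in $C^{2,\alpha}$.

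If $u$ is bounded in $C^{j,\alpha}$, $2\le j\le k$, then so are $M$ and $L$, by \eqref{DM}. If $j<k$, we differentiate \eqref{equ} $j-1$ times, and (S) bounds $u$ in $C^{j+1,\alpha}$.
\end{proof}

\section{$L^\infty$-estimates near Boundary}\label{sec-Inf}

From now on the coordinates are based on a boundary component, and functions are periodic in $s$. All estimates are on a collar $\{0\le t\le\delta\}$, whose controlled width $\delta$ will be decreased finitely many times. We may assume $K_t\ge c$ and $\kappa\ge c$ on the collar, so that $ct\le K\le Ct$.

\begin{lemma}\label{linf}
On a collar,
\[
ct\le L\le Ct,\qquad M^2\le Ct,\qquad c\le N\le C,\qquad b_2\ge c.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{weyl} and \eqref{bdry}, $L-\lambda t\le0$ on $t=0$ and on $t=\delta$ when $\lambda$ is large. Suppose that $L-\lambda t$ has a positive maximum. At the maximum point,
\[
XL=0,\qquad TL=\lambda,\qquad \cA L\le0,
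\]
and $|XM-\lambda|\le C$ by \eqref{cod}. Then \eqref{eqL} gives $0\ge2\lambda^2-C\lambda-C$, which is false for a large controlled $\lambda$. Hence $L\le Ct$.

By \eqref{gauss}, it follows that $N\ge K/L\ge c$, $L\ge K/N\ge ct$ and $M^2\le LN\le Ct$. On a smaller collar $P\ge c$, and so $b_2\ge c$.
\end{proof}

In particular $u,a_{11},b_1,b_2$ and $f$ are bounded. The matrix
\begin{equation}\label{matrix}
\begin{pmatrix}a_{11}&a_{12}/\sqrt t\\ a_{12}/\sqrt t&L/t\end{pmatrix}
\end{equation}
has bounded entries and determinant $K/(tB^2)\ge c$. It is therefore uniformly positive definite.

\section{H\"older Estimates near Boundary}\label{sec-Hol}

\begin{lemma}\label{holder}
There is a controlled $\beta\in(0,\alpha]$ such that, on a collar,
\[
|u_s|+\sqrt t\,|u_t|\le Ct^{(\beta-1)/2}.
\]
\end{lemma}

\begin{proof}
Fix $s_0$. For $\rho\le\sqrt\delta$, let $\omega(\rho)$ be the oscillation of $u$ on the box $\{|s-s_0|\le\rho,\ 0\le t\le\rho^2\}$. In the variables $x=(s-s_0)/\rho$ and $y=t/\rho^2$, the box is $[-1,1]\times[0,1]$, and
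\[
\cL_\rho:=\rho^2\cL=a_{11}\partial_x^2+\frac{2a_{12}}\rho\partial_x\partial_y+\frac L{\rho^2}\partial_y^2+\rho b_1\partial_x+b_2\partial_y.
\]
By \eqref{matrix}, this operator is uniformly elliptic with bounded coefficients away from $y=0$, uniformly in $\rho$. Since $b_2\ge c$, we can fix a controlled $\varepsilon\le1/16$ such that
\[
\psi=y+\varepsilon(1-8x^2)\quad\text{satisfies}\quad\cL_\rho\psi\ge c\ \text{ on the box}.
\]

We claim that, for controlled $\theta\in(0,1)$ and $C_1$,
\begin{equation}\label{decay}
\omega(\sqrt\varepsilon\rho)\le(1-\theta)\,\omega(\rho)+C_1\rho^2.
\end{equation}
We may assume that $\omega=\omega(\rho)>C_1\rho^2$, with $C_1$ large. One of the functions $u-\inf u$ and $\sup u-u$, with extrema taken over the box, is at least $\omega/2$ at $(0,\varepsilon)$. Call it $w$. Then $w\ge0$ and $|\cL_\rho w|\le C\rho^2$. By (H), there is a controlled $\theta>0$ such that
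\[
w\ge4\theta\omega\quad\text{on }[-\tfrac12,\tfrac12]\times\{\varepsilon\}.
\]

Consider $\zeta=w-2\theta\omega\psi/\varepsilon$ on the rectangle $[-\frac12,\frac12]\times[0,\varepsilon]$. We have $\zeta\ge0$ on the top, where $\psi\le2\varepsilon$, and on the vertical sides, where $\psi\le0$. Also $\cL_\rho\zeta<0$, because $C_1$ is large. Hence $\zeta$ has no interior minimum. Nor can it have a negative minimum on the bottom. At such a point we would have $L=a_{12}=0$, $\zeta_x=0$, $\zeta_{xx}\ge0$ and $\zeta_y\ge0$, and so $\cL_\rho\zeta\ge0$. Thus $\zeta\ge0$. For $|x|\le\sqrt\varepsilon\le\frac14$ and $0\le y\le\varepsilon$, we have $\psi\ge\varepsilon/2$ and hence $w\ge\theta\omega$. This proves \eqref{decay}.

Iterating \eqref{decay}, we get $\omega(\rho)\le C\rho^\beta$ for a controlled $\beta\in(0,\alpha]$. Finally, (G) applied to $u-u(s_0,0)$ gives $|u_x|+|u_y|\le C\rho^\beta$ at $(x,y)=(0,\frac12)$. This is the desired estimate at $(s_0,\rho^2/2)$.
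\end{proof}

Put $\tau=\sqrt t$. We write $\varphi\in\cC$ if, on some collar of controlled width, $\varphi$ has controlled $C^\beta$ norm as a function of $(s,\tau)$. The class $\cC$ is closed under sums and products, and under the averaging $\varphi\mapsto\int_0^1\varphi(s,\lambda t)\,d\lambda$. It contains $\tau$ and all functions with controlled $C^\alpha$ norm in $(s,t)$. In particular it contains $K/t$ and $K_s/t$, which are averages of $K_t$ and $K_{st}$.

\begin{lemma}\label{coeff}
The functions $u$, $N$, $M/\sqrt t$ and $L/t$ belong to $\cC$, and $M/\sqrt t$ vanishes on $t=0$. Hence $b_1,b_2,f$ and the entries of \eqref{matrix} belong to $\cC$.
\end{lemma}

\begin{proof}
A bounded function with $|\varphi_s|+|\varphi_\tau|\le C\tau^{\beta-1}$ belongs to $\cC$. Indeed, two points at distance $d$ can be joined by raising both by $d$ in the $\tau$ direction and then connecting them by a segment. By Lemma \ref{holder}, this criterion applies to $u$ and $N$.

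By \eqref{cod}, $|M_t|\le C\tau^{\beta-1}$, and so $|M|\le C\tau^{1+\beta}$. By \eqref{DM},
\[
N\,XM=(K_t-\kappa N^2)-4\kappa M^2+\kappa LN-L\,TN+2M\,XN.
\]
The first term lies in $\cC$ and vanishes on $t=0$ by \eqref{bdry}, so it is $O(\tau^\beta)$. The others are $O(\tau^\beta)$ by Lemmas \ref{linf} and \ref{holder}. Therefore $\mu=M/\tau$ satisfies
\[
|\mu|\le C\tau^\beta,\qquad|\mu_s|+|\mu_\tau|\le C\tau^{\beta-1}.
\]
Thus $\mu\in\cC$, and $L/t=u(K/t+\mu^2)\in\cC$.
\end{proof}

\section{Higher Order Estimates near Boundary}\label{sec-High}

\begin{lemma}\label{lift}
Let $\cL'$ be obtained from $\cL$ by replacing $b_1,b_2$ with functions $b_1',b_2'\in\cC$. Suppose that $b_2'=qL_t$ on $t=0$, for a controlled positive integer $q$. If $v$ is of class $C^{2,\alpha}$ up to $t=0$, with $|v|\le C$ and $\cL'v\in\cC$, then
\[
v,\ v_s,\ v_t,\ v_{ss},\ tv_{tt}\in\cC.
\]
\end{lemma}

\begin{proof}
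For $z\in\R^{2q}$, let $t=|z|^2/4$, $\nu=z/|z|$ and $V(s,z)=v(s,t)$. Then $V$ is $C^{2,\alpha}$ across $z=0$. With $i,j$ denoting derivatives in $z$,
\begin{equation}\label{hess}
V_{ij}=tv_{tt}\,\nu_i\nu_j+\tfrac12v_t\,\delta_{ij},\qquad V_{si}=\sqrt t\,v_{st}\,\nu_i.
\end{equation}
Thus $\Delta_zV=tv_{tt}+qv_t$ and $(\delta_{ij}-\nu_i\nu_j)V_{ij}=(q-\frac12)v_t$. It follows that
\begin{equation}\label{lifted}
\begin{split}
\cL'v={}&a_{11}V_{ss}+\frac Lt\Delta_zV+b_1'V_s\\
&+\frac{2a_{12}}{\sqrt t}\,\nu_iV_{si}+\frac{b_2'-qL/t}{q-\frac12}\,(\delta_{ij}-\nu_i\nu_j)V_{ij}.
\end{split}
\end{equation}

Functions in $\cC$ are $C^\beta$ in $(s,z)$. Each coefficient in the second line of \eqref{lifted} is the product of such a function $\varphi$, vanishing at $z=0$, with a polynomial in $\nu$. These products are $C^\beta$ as well, because for $|z|\le|z'|$,
\[
|\varphi(s,z)|\,|\nu-\nu'|\le C|z|^\beta\min\{1,|z-z'|/|z|\}\le C|z-z'|^\beta.
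\]
They are also $O(|z|^\beta)$. So \eqref{lifted} is a uniformly elliptic equation for $V$, with controlled $C^\beta$ coefficients, in a full neighborhood of the line $z=0$ of controlled width. By (S), $V$ has controlled $C^{2,\beta}$ norm near that line. At $z=(2\tau,0,\dots,0)$, \eqref{hess} gives $v_t=2V_{22}$ and $tv_{tt}=V_{11}-V_{22}$. The lemma follows.
\end{proof}

We write $\varphi\in\cC^j$ if $\varphi$ and its derivatives in $(s,t)$ up to order $j$ belong to $\cC$.

\begin{theorem}\label{high}
The functions $L,M,N$ belong to $\cC^{k-1}$.
\end{theorem}

\begin{proof}
We first note that, for $j\le k-1$,
\begin{equation}\label{transfer}
u\in\cC^j\quad\Longrightarrow\quad L,M,N\in\cC^j.
\end{equation}
This is clear for $N$. For $M$ and $L$ it follows from \eqref{DM} by induction on $j$, starting from Lemma \ref{coeff}.

It therefore suffices to prove the following for $j=0,\dots,k-2$:
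\begin{equation}\label{ind}
v,\ v_s,\ v_t,\ v_{ss},\ tv_{tt}\in\cC\quad\text{for every derivative $v$ of $u$ of order at most $j$}.
\end{equation}
For $j=0$, this is Lemma \ref{lift} with $q=3$, by \eqref{bdry} and Lemma \ref{coeff}.

Let $1\le j\le k-2$, and assume \eqref{ind} for $j-1$. Then $u\in\cC^j$. By \eqref{transfer}, $f$ and the coefficients of $\cL$ belong to $\cC^j$. Moreover $M/t\in\cC$, since it is an average of $M_t$. Hence
\[
\frac{L_s}t=u_s\Big(\frac Kt+M\frac Mt\Big)+u\Big(\frac{K_s}t+2M_s\frac Mt\Big)\in\cC.
\]

Let $v=\partial_s^m\partial_t^nu$ with $m+n=j$, and apply $\partial_s^m\partial_t^n$ to \eqref{equ}. Every term with at most $j$ derivatives on $u$ belongs to $\cC$. The remaining terms add up to
\begin{align*}
\cL v&+(nL_t+2m\,\partial_sa_{12})\,v_t+2n\,\partial_ta_{12}\,v_s\\
&+m\,\partial_sa_{11}\,\partial_s^{m-1}\partial_t^nu_{ss}+n\,\partial_ta_{11}\,\partial_s^m\partial_t^{n-1}u_{ss}+m\,\frac{L_s}t\;t\,\partial_s^{m-1}\partial_t^nu_{tt}.
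\end{align*}
The second line belongs to $\cC$ by the induction hypothesis. So the first line, which we call $\cL'v$, belongs to $\cC$ too. On $t=0$ we have $\partial_sa_{12}=0$ and $b_2=3L_t$, so the coefficient of $v_t$ in $\cL'$ equals $(3+n)L_t$. Since $j\le k-2$, $v$ is of class $C^{2,\alpha}$. Lemma \ref{lift} with $q=3+n$ now gives \eqref{ind} for $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the coordinates of $D$, the Gauss formula reads
\[
\br_{ij}=\Gamma_{ij}^l\br_l+h_{ij}\bn,\qquad\bn=\pm\,\br_1\times\br_2/\sqrt{\det g}.
\]
With Lemma \ref{weyl}, it bounds $\br$ in $C^2(\bar D)$. By repeated differentiation, it also converts a local $C^{k-1,\gamma}$ bound on $h$, for $\gamma\le\alpha$, into a local $C^{k+1,\gamma}$ bound on $\br$. Functions in $\cC$ have controlled $C^{\beta/2}$ norms in $(s,t)$. So Theorem \ref{high} proves (1), with $\gamma=\beta/2$.

Given a sequence in $\cS$, pass to a subsequence whose curvatures converge uniformly and whose position vectors converge in $C^1(\bar D)$. By (1) and Lemma \ref{interior}, it is bounded in $C^{k+1,\gamma}$ near each point of $\partial D\cup\{K_\infty>0\}$. The Arzel\`a-Ascoli theorem gives (2). Under the hypothesis of (3), that set is all of $\bar D$.
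\end{proof}

\section{Appendix: Degeneration in the Interior}\label{sec-App}

The following examples show that the lower bound on $K$ in Theorem \ref{main}(3) is needed, even for compactness in $C^k$. They play no part in the proof above.

\begin{example}[$k\ge3$, $J=1$]
We use the graph of $|x|^3$, a familiar instance of the loss of regularity studied in \cite{I}. Take a smooth convex arc in the half-plane $\{x_1\ge0,\ x_2=0\}$ that starts at the origin as $x_3=x_1^3$ and has positive curvature elsewhere. Let it end, at a point with $x_1>0$, when its tangent has turned through the angle $\pi$. Rotate it about the $x_3$-axis. The resulting surface satisfies \eqref{AN1} and \eqref{AN2}, except that $K=0$ at the origin.

Near the origin the surface is the graph of $|x|^3$, where $x=(x_1,x_2)$. Replace this function by
\[
(1-\chi)|x|^3+\chi\,(|x|^2+\varepsilon^2)^{3/2},
\]
where $\chi$ is a fixed cutoff function equal to $1$ near $0$. For small $\varepsilon>0$ we obtain smooth Alexandrov-Nirenberg surfaces, which converge smoothly away from the origin as $\varepsilon\to0$. Near the origin their metrics are
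\[
|dx|^2+9(|x|^2+\varepsilon^2)(x\cdot dx)^2.
\]
So, for each $k$ and $\alpha$, they lie in a single class $\cS_{1,k,\alpha,\Lambda}$. Their limit is not $C^3$.
\end{example}

\begin{example}[$k\ge2$, $J\ge1$]
This example relies on the preprint \cite{JS}. By Theorem 1.1 there, some smooth metric $g_0$ on $\mathbb S^2$ has $K>0$ except at one point $p_0$, and has no $C^2$ isometric embedding in $\R^3$. Approximate $g_0$ smoothly by metrics of positive curvature, and embed these as convex surfaces \cite{N1}. A subsequence converges in $C^1$, and smoothly away from $p_0$, to a convex isometric embedding of $g_0$; see \cite{GL} and \cite[Sections 2.2 and 4.3]{JS}. The limit is not $C^2$ at $p_0$. It remains to open $J$ holes away from $p_0$.

Near any other point, the surfaces are graphs over the limiting tangent plane of uniformly convex functions that converge smoothly. Let $w(\xi)$ be the Legendre transform of one of these functions, defined near $\xi=0$. Put $v=w+\varepsilon\chi|\xi|$, with a cutoff function $\chi$ as above and a small fixed $\varepsilon>0$. Then $D^2v>0$ for $\xi\neq0$. Replace the graph by the surface $(Dv,\ \xi\cdot Dv-v)$, $\xi\ne0$.

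In polar coordinates $\xi=\rho\omega$, for small $\rho$, this surface is
\[
(Dw+\varepsilon\omega,\ \xi\cdot Dw-w).
\]
It is a smooth immersion up to $\rho=0$, where it is tangent to a plane along a circle of radius $\varepsilon$. Its curvature is given by
\[
K^{-1}=(1+\rho^2)^2\big(\det D^2w+\varepsilon\rho^{-1}D^2w(\omega,\omega)\big),
\]
and so vanishes exactly to first order on that circle. The Gauss image loses only one point. Doing this at $J$ points, we obtain, for each $k$ and $\alpha$, a sequence in a single class $\cS_{J,k,\alpha,\Lambda}$ with no subsequence converging in $C^2$.
\end{example}

\end{document}
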